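\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Pj}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\A}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\numberwithin{equation}{section}

\title{Conics of foliations and Abel equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which codimension one foliations on a projective manifold belong to a conic of
integrable rational $1$-forms of rank three. All transversely projective foliations do, and so do
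the pull-backs of Abel equations of the second kind. We prove that, up to finite covers, no other
pull-back of a foliation on a surface does. This answers a question of Barbosa for all foliations
which satisfy the alternative conjectured by Cerveau and Lins Neto. As an application, we exhibit
foliations on $\mathbb P^3$ which belong to no such conic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
In a finite dimensional space $W$ of rational $1$-forms on a complex projective manifold $X$,
the integrable forms are cut out by quadrics. The shape of this locus in $\Pj(W)$ was studied by
Pereira and Perrone \cite{PP}, and it constrains the foliations parametrized by it. Cerveau
\cite{Cerveau} proved that the members of a line of integrable forms on $\Pj^3$ are transversely
affine or are pull-backs of foliations on surfaces, and Barbosa and Pereira \cite{BP} extended this
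to arbitrary $X$. Barbosa \cite[Theorem 1.1]{Barbosa} showed that if all the forms in $W$ are
integrable and three of them are generically independent, then they all define transversely affine
foliations.

Take now $\dim W=3$ and suppose that the integrable locus contains four points in general position.
It is then the whole plane, a conic, or just these four points. When $\dim X\ge 4$, the corresponding
foliations are transversely projective or come from a manifold of dimension at most three
\cite[Section 3.3]{Barbosa}. On threefolds, as Barbosa points out in the same section, four points
impose no condition at all, since every foliation fits into such a configuration. He leaves open
the question of what an irreducible conic imposes.

In this paper, a \emph{conic} on $X$ is a family of integrable rational $1$-forms
\[
   \omega_t=\omega_0+t\,\omega_1+t^2\omega_2\quad(t\in\C),\qquad\text{with}\quad
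   \omega_0\wedge\omega_1\wedge\omega_2\neq0 .
\]
A foliation \emph{belongs} to the conic if it is defined by $\omega_2$ or by one of the forms
$\omega_t$. On a threefold, conics are the rational instances of the Veronese webs of Gelfand and
Zakharevich \cite{GZ}.

\subsection{Abel equations}
By an \emph{Abel foliation} we mean the foliation on $B\times\Pj^1$ defined by
\begin{equation}\label{E:abel}
   w\,dw+\gamma_0+w\,\gamma_1+w^2\gamma_2 ,
\end{equation}
where $B$ is a projective curve, $\gamma_0,\gamma_1,\gamma_2$ are rational $1$-forms on $B$, and
$w$ is a coordinate on $\Pj^1$. These are the classical Abel equations of the second kind.
All pull-backs below are taken under dominant rational maps.

\begin{THM}\label{THM:A}
Let $\F$ be a codimension one foliation on a projective manifold $X$ of dimension at least three.
\begin{enumerate}
\item If $\F$ is transversely projective, or is the pull-back of an Abel foliation, then $\F$
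belongs to a conic.
\item If $\F$ belongs to a conic and is the pull-back of a foliation on a surface, then $\F$ is
transversely projective, or it becomes the pull-back of an Abel foliation on a generically finite
cover of $X$.
\end{enumerate}
\end{THM}

The conics built for item (1) are the whole integrable locus of the planes they span. In one of
them only a single member is transversely projective, see Example \ref{Ex:jouanolou}.

According to a conjecture attributed to Cerveau and Lins Neto, see \cite{CLLPT} and
\cite[Conjecture 1.2]{Barbosa}, every codimension one foliation on a projective manifold is
transversely projective or is a pull-back from a surface. For foliations satisfying this alternative,
Theorem \ref{THM:A} gives a necessary and sufficient condition for belonging to a conic on a
generically finite cover. We do not prove that the members of every conic satisfy the alternative.
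This is the one part of Barbosa's question which we leave open.

\subsection{Foliations outside all conics}
Our second result does not depend on the conjecture. It shows that conics, unlike configurations
of four points, do restrict their members.

\begin{THM}\label{THM:B}
Let $d\ge5$, and let $\G$ be the foliation of degree $d$ on $\Pj^2$ generated by
$xP\,\partial_x+yQ\,\partial_y$, where $P,Q\in\C[x,y]$ are very general polynomials of degree $d-1$.
Then no pull-back of $\G$ belongs to a conic.
\end{THM}

\subsection{Structure of the paper}
Section \ref{S:structures} collects criteria for the existence of transverse projective structures.
In Section \ref{S:periods} we prove that, for a deformation of a pull-back without such a structure,
the first non-zero term along the fibers is exact. That term therefore has a pole. In Section
\ref{S:conics} we rescale a conic near this pole and obtain a foliation on a family of projective
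lines with at most one tangency on each line, from which Theorem \ref{THM:A} follows. Theorem
\ref{THM:B} is proved in Section \ref{S:examples}.

\section{Transverse projective structures}\label{S:structures}

We write $\Omega_K$ for the space of rational $1$-forms on a complex variety with function field $K$.

\subsection{Projective triples}
A codimension one foliation is \emph{transversely projective} if it is defined by the first entry of
a triple $(\theta_0,\theta_1,\theta_2)$ of rational $1$-forms for which the Riccati form
$dz+\theta_0+z\theta_1+z^2\theta_2$ is integrable. This means that
\begin{equation}\label{E:triple}
   d\theta_0=\theta_0\wedge\theta_1,\qquad d\theta_1=2\,\theta_0\wedge\theta_2,\qquad
   d\theta_2=\theta_1\wedge\theta_2 .
\end{equation}
Foliations defined by closed forms, and transversely affine foliations ($\theta_2=0$), are particular
cases. For rational functions $a\neq0$ and $b$, the substitution $z\mapsto z/(a+bz)$ produces another
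triple for the same foliation,
\begin{equation}\label{E:gauge}
   \Big(a\theta_0,\ \ \theta_1+2b\,\theta_0-\frac{da}{a},\ \
   \frac{\theta_2+b\,\theta_1+b^2\theta_0-db}{a}\Big).
\end{equation}
Triples can be pulled back, so pull-backs of transversely projective foliations are transversely
projective. We refer to \cite{CLLPT} for more on these structures.

\subsection{Foliations on surfaces}\label{SS:surfaces}
The following notation will be kept throughout. Let $\G$ be a foliation on a surface with function
field $K$. We choose a transcendence basis $x,y$ of $K$ such that $\G$ is defined by
\[
   \omega=dy-f\,dx,\qquad f\in K,
\]
and we set $\xi=\partial_x+f\partial_y$. The next criterion is well known, compare \cite{Casale}.

\begin{lemma}\label{L:criterion}
The foliation $\G$ is transversely projective if and only if the equation
\begin{equation}\label{E:schwarz}
   \xi(h)+2f_y\,h+f_{yyy}=0
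\end{equation}
has a solution in $K$, or equivalently in a finite extension of $K$. The Schwarzian derivative
$h=\{Y;y\}$ of any non-constant local first integral $Y$ solves \eqref{E:schwarz}.
\end{lemma}
\begin{proof}
By \eqref{E:gauge} and the first equation of \eqref{E:triple}, a triple can be normalized so that
$\theta_0=\omega$ and $\theta_1=-f_y\,dx$. The second equation then says that
$2\theta_2=-f_{yy}\,dx+h\,\omega$ for some $h\in K$, and the third one is \eqref{E:schwarz}.
The normalized trace of a solution in a finite extension is a solution in $K$.

For the last assertion, set $\ell=Y_{yy}/Y_y$. From $\xi(Y)=0$ and $[\xi,\partial_y]=-f_y\partial_y$
we get $\xi(Y_y)=-f_yY_y$, then $\xi(\ell)=-f_{yy}-f_y\ell$, and finally \eqref{E:schwarz} for
$h=\ell_y-\ell^2/2=\{Y;y\}$.
\end{proof}

In particular, being transversely projective is not affected by finite extensions of $K$.

\subsection{Foliations with one tangency on a family of lines}
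The computation below is a special case of the analysis of finite Godbillon--Vey sequences in
\cite{CS} and \cite{CLLPT}. We include it because we need the precise shape of the equation.

\begin{lemma}\label{L:lines}
Let $k$ be the function field of a surface, $\alpha_0,\alpha_1,\alpha_2\in\Omega_k$ with
$\alpha_0\neq0$, and $b_0,b_1\in k$. Suppose that
\[
   \Omega=\alpha_0+\tau\alpha_1+\tau^2\alpha_2+(b_0+b_1\tau)\,d\tau\in\Omega_{k(\tau)}
\]
is integrable.
\begin{enumerate}
\item If $b_0=b_1=0$, then $\alpha_1$ and $\alpha_2$ are multiples of $\alpha_0$.
\item If $b_0\neq0=b_1$, then $\alpha_0$ defines a transversely projective foliation.
\item If $b_1\neq0$, then $\alpha_0$ defines a transversely projective foliation or the pull-back of
an Abel foliation.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (1), integrability reads $\Omega\wedge\partial_\tau\Omega=0$, so the line spanned by $\Omega$
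does not depend on $\tau$. In case (2), $\Omega/b_0$ is a Riccati form.

In case (3), set $w_0=b_0/b_1$ and $w=\tau+w_0$. Then $\Omega/b_1$ has the shape \eqref{E:abel}
with $\gamma_i\in\Omega_k$. Restricting to $\tau=0$, we see that
\[
   \alpha=w_0\,dw_0+\gamma_0+w_0\gamma_1+w_0^2\gamma_2
\]
is a non-zero multiple of $\alpha_0$. The integrability of $\Omega$ is equivalent to
\begin{equation}\label{E:gamma}
   \gamma_0\wedge\gamma_1=0,\qquad d\gamma_0=2\,\gamma_0\wedge\gamma_2,\qquad
   d\gamma_1=\gamma_1\wedge\gamma_2,\qquad d\gamma_2=0 .
\end{equation}
If $\gamma_0=0$, then $(\alpha/w_0,\gamma_2,0)$ satisfies \eqref{E:triple}. If $\gamma_1=0$, then
$(\alpha,2\gamma_2,0)$ does.

Otherwise $\gamma_0=r\gamma_1$ with $r\in k^*$. We take $w/r$ as the new variable, divide $w_0$ by
$r$, and divide the form by $r^2$. This preserves the shape \eqref{E:abel} and achieves
$\gamma_0=\gamma_1$. Now \eqref{E:gamma} gives $d\gamma_0=0$ and $\gamma_2=g\gamma_0$, where $g\in k$
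and $dg\wedge\gamma_0=0$. Hence
\[
   \alpha=w_0\,dw_0+(1+w_0+gw_0^2)\,\gamma_0 .
\]
If $g$ is constant, then $1+w_0+gw_0^2\neq0$ because $\alpha\neq0$, and $\alpha/(1+w_0+gw_0^2)$ is
closed. If $g$ is not constant, then $\gamma_0=g_1\,dg$ with $dg_1\wedge dg=0$. So $\C(g,g_1)$ is the
function field of a curve $B$, on which all the $\gamma_i$ are defined. When $w_0$ is algebraic over
$\C(B)$, the form $\alpha$ is a multiple of $dg$. When it is not, $\alpha$ is the pull-back of
\eqref{E:abel} under a dominant map.
\end{proof}

\section{Deformations of pull-backs}\label{S:periods}

Let $k$ be a finite extension of $K$, and let $M$ be the function field of a geometrically
irreducible curve over $k$. We consider series $\Theta\in\Omega_M((\eps))$, where $\eps$ is a
constant for the exterior derivative. The \emph{leading form} of a non-zero series is its first
non-zero coefficient. If $\Theta\wedge d\Theta=0$, then the leading form of $\Theta$ is integrable.
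The \emph{vertical part} of $\Theta$ is its image in $\Omega_{M/k}((\eps))$, that is, its restriction
to the curve.

The proof of the next result starts, as in the method of Poincar\'e and Pontryagin, from the periods
of the perturbation. It then uses the Laguerre--Forsyth normalization of their Picard--Fuchs equation.

\begin{prop}\label{P:exact}
Assume that $\G$ is not transversely projective. Let $\Theta\in\Omega_M((\eps))$ be integrable, with
leading form $R\,\omega$ for some $R\in M^*$. If the vertical part of $\Theta$ is non-zero, with
leading form $\eta$, then $\eta/R$ is exact in $\Omega_{M/k}$.
\end{prop}
\begin{proof}
Complete $x,y$ to a transcendence basis $x,y,z$ of $M$. After division by the coefficient of $\omega$,
we have $\Theta=\omega+b\,dx+c\,dz$ with $b,c\in\eps M[[\eps]]$. If $c_j\eps^j$ is the first non-zero
term of $c$, then $\eta/R=c_j\,dz$. The kernel of $\Theta$ is spanned by $\xi-b\,\partial_y$ and
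$\partial_z-c\,\partial_y$, and integrability means that these two fields commute:
\[
   \xi(c)-f_y\,c=b_z+b\,c_y-c\,b_y .
\]
The last two terms have order greater than $j$. Therefore
\begin{equation}\label{E:first}
   \xi(c_j)-f_y\,c_j=\partial_z b_j .
\end{equation}

Spread $M$ out to a topologically locally trivial family of smooth affine curves on which $b_j$ and
$c_j$ are regular and $z$ is \'etale. Over a small ball around a general point of the base, let $V$
be the complex vector space spanned by the periods $\Pi=\oint c_j\,dz$, and set $m=\dim V$. If $m=0$,
then $c_j\,dz$ is exact, by the comparison between algebraic de Rham cohomology and singular
cohomology. We assume $m\ge1$ and look for a contradiction.

By \eqref{E:first}, the elements of $V$ satisfy $\xi(\Pi)=f_y\Pi$. If $Y$ is a local first integral of
$\G$ with $Y_y\neq0$, it follows that
\begin{equation}\label{E:period}
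   \Pi=\varphi(Y)/Y_y
\end{equation}
for a function $\varphi$ of one variable. In particular $\Pi$ is determined by its restriction to a
line $x=\text{constant}$, so the Wronskian of $V$ with respect to $y$ is not zero. The de Rham classes
of the $m+1$ forms $\partial_y^ic_j\,dz$, $0\le i\le m$, have a period matrix of rank $m$, and so do
the first $m$ of them. The last class is thus a $k$-linear combination of the others. In other words,
$V$ is annihilated by an operator
\[
   \partial_y^m+a_1\partial_y^{m-1}+\cdots+a_m,\qquad a_i\in k .
\]

If $m=1$, we can choose $Y$ so that $V$ is spanned by $1/Y_y$. Then $Y_{yy}/Y_y=a_1$, and
$\{Y;y\}\in k$. If $m\ge2$, set
\[
   I_y=a_2-\frac{m-1}{2}\,\partial_ya_1-\frac{m-1}{2m}\,a_1^2\ \in k .
\]
It is classical \cite[Chapter II]{Wilczynski} that this expression does not change when all the
solutions are multiplied by the same function, and that under a change of the independent variable
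from $y$ to $Y$ it satisfies
\[
   I_y=Y_y^2\,I_Y+\frac{m(m^2-1)}{12}\,\{Y;y\} .
\]
By \eqref{E:period}, $I_Y$ is a function of $Y$ alone. Solving a Schwarzian equation in one variable,
we can replace $Y$ by a function of $Y$ for which $I_Y=0$. Then again $\{Y;y\}\in k$.

In both cases Lemma \ref{L:criterion} shows that $\G$ is transversely projective, contrary to the
hypothesis.
\end{proof}

\section{Conics}\label{S:conics}

\subsection{Constructions}
The integrable locus of the plane spanned by a conic is cut out by quadrics. It is therefore equal
to the conic as soon as $\omega_1$ is not integrable. This will be the case in the two constructions
below.

That a projective triple gives a quadratic family of integrable forms is observed in \cite{PP} and
\cite[Section 2.1]{Barbosa}. We only have to make its entries independent.

\begin{lemma}\label{L:projective}
A transversely projective foliation on a projective manifold of dimension at least three belongs to
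a conic.
\end{lemma}
\begin{proof}
Start from any triple and fix a general point. The differentials of $a$ and $b$ at that point can
be prescribed independently of their values. So they can be chosen in such a way that the entries
$\omega_0,\omega_1,\omega_2$ of \eqref{E:gauge} are independent there. By \eqref{E:triple} we have
$d\omega_t=\omega_t\wedge\partial_t\omega_t$, while
$\omega_1\wedge d\omega_1=-2\,\omega_0\wedge\omega_1\wedge\omega_2\neq0$.
\end{proof}

\begin{lemma}\label{L:abel}
The pull-back of an Abel foliation to a projective manifold $X$ of dimension at least three belongs
to a conic.
\end{lemma}
\begin{proof}
If $\gamma_0=0$ or $\gamma_1=0$, the foliation is transversely projective, as we saw in the proof of
Lemma \ref{L:lines}. Suppose then that both forms are non-zero. Regard $\C(B)$ as a subfield of
$\C(X)$, let $p\in\C(X)$ be the pull-back of $w$, and choose $q\in\C(X)$ transcendental over
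$\C(B)(p)$. Substituting $w=p+tq$ in \eqref{E:abel}, we obtain integrable forms $\omega_t$ with
\begin{align*}
   \omega_0&=p\,dp+\gamma_0+p\,\gamma_1+p^2\gamma_2,\\
   \omega_1&=d(pq)+q\,\gamma_1+2pq\,\gamma_2,\\
   \omega_2&=q\,dq+q^2\gamma_2 .
\end{align*}
Since $\omega_0-(p/q)\,\omega_1+(p/q)^2\omega_2=\gamma_0$, we find
$\omega_0\wedge\omega_1\wedge\omega_2=q^2\gamma_0\wedge dp\wedge dq\neq0$. Moreover
$\omega_1\wedge d\omega_1=q\,dp\wedge dq\wedge\gamma_1\neq0$.
\end{proof}

\begin{example}\label{Ex:jouanolou}
Jouanolou's foliation $\mathcal J$ of degree two, generated by
$(y^2-x^3)\partial_x+(1-x^2y)\partial_y$, has no invariant algebraic curve in $\Pj^2$
\cite{Jouanolou}. Hence it is not transversely projective, see \cite{CLLPT}: the poles of a transverse
projective structure are invariant, and a structure without poles on $\Pj^2$ develops to a rational
first integral.

In affine coordinates centered at a singular point, $\mathcal J$ is generated by
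$v_1+v_2+h\,(x\partial_x+y\partial_y)$. Here $v_i$ is a homogeneous vector field of degree $i$, the
field $v_1$ is not radial, and $h$ is a quadratic form. In the variables $u=y/x$ and $w=1/x$ its
equation becomes
\[
   (b_1w+b_2)\,dw+(a_1w^2+a_2w+a_3)\,du=0,\qquad a_i,b_i\in\C[u],\quad b_1\neq0 .
\]
After a translation of $w$, this is an Abel foliation. In the conic of Lemma \ref{L:abel}, every member
with $t\neq\infty$ is then a pull-back of $\mathcal J$. None of these is transversely projective,
because that property descends under dominant rational maps, see \cite{Casale} and
\cite[Lemma 2.1]{LPT}.
\end{example}

\subsection{Conics through a pull-back}
We now prove the converse. The notation is that of Section \ref{SS:surfaces}.

\begin{thm}\label{T:converse}
Let $\G$ be a foliation on a projective surface which is not transversely projective. If a pull-back
of $\G$ belongs to a conic, then $\G$ becomes the pull-back of an Abel foliation over a finite
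extension of $K$.
\end{thm}
\begin{proof}
Restricting to a general linear section, we may assume that the conic lives on a threefold, with
function field $L\supset K$. We replace $K$ by its algebraic closure in $L$. After a M\"obius
transformation of $t$ and multiplication by a rational function, we have $\omega_0=\omega$.

\smallskip
\emph{Choice of a place.}
Since $\omega_0\wedge\omega_1\wedge\omega_2\neq0$, the images of $\omega_1$ and $\omega_2$ in
$\Omega_{L/K}$ are not both zero. Proposition \ref{P:exact}, applied with $\eps=t$, shows that the
first non-zero one is the differential of some $u\in L\setminus K$. Choose a pole of $u$ on the curve
with function field $L$ over $K$. The completion of $L$ at this place is $k((z))$, with $k$ finite
over $K$. Write
\[
   \omega_i=A_i\,\omega+B_i\,dx+C_i\,\frac{dz}{z},\qquad A_i,B_i,C_i\in k((z)),\quad i=1,2 .
\]
Let $\nu$ be the order in $z$, and let $\nu(\omega_i)$ be the least of the orders of $A_i,B_i,C_i$.
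By the choice of the place,
\begin{equation}\label{E:pole}
   \text{the first non-zero series among $C_1,C_2$ has negative order.}
\end{equation}
In particular $a=\max\{-\nu(\omega_1),-\nu(\omega_2)/2\}$ is positive. Replacing $z$ by its square
root, we may assume that $a$ is an integer.

\smallskip
\emph{Rescaling.}
Substitute $t=\eps^a$ and $z=\eps\zeta$ in $\omega_t$. We obtain an integrable series
$\Theta\in\Omega_{k(\zeta)}[[\eps]]$ whose coefficients are Laurent polynomials in $\zeta$. With
$\tau=\zeta^{-a}$, its leading form is
\[
   \Omega=\omega+\tau\alpha_1+\tau^2\alpha_2+(b_0+b_1\tau)\,d\tau,
   \qquad \alpha_i\in\Omega_k,\quad b_i\in k,
\]
and $\Omega\neq\omega$ by the definition of $a$. If $(b_0,b_1)\neq(0,0)$, the theorem follows from
Lemma \ref{L:lines}.

Assume then that $b_0=b_1=0$. We will reach a contradiction. By Lemma \ref{L:lines}(1),
$\Omega=R(\tau)\,\omega$, where $R\in k[\tau]$ has degree one or two and $R(0)=1$. The vertical part of
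$\Theta$ has order
\[
   e=\min\{a+\nu(C_1),\,2a+\nu(C_2)\}>0,
\]
and its leading form is $\zeta^e\tau\,(c_1+c_2\tau)\,d\zeta/\zeta$. Here $c_i\in k$ is non-zero exactly
when $\nu(C_i)=e-ia$. By Proposition \ref{P:exact}, the quotient of this form by $R(\tau)$ is exact, so
it has no simple pole. The map $\zeta\mapsto\tau$ is \'etale away from $0$ and $\infty$. Hence
$(c_1+c_2\tau)/R(\tau)$ does not have a simple pole at any root of $R$. Only two cases remain.

\smallskip
\emph{First case: $R$ has degree one and divides $c_1+c_2\tau$.}
Here $\nu(\omega_1)=-a$, the initial coefficient of $\omega_1$ is $r\omega$ with $r\in k^*$, and
$\nu(\omega_2)>-2a$. Both $c_1$ and $c_2$ are non-zero. By \eqref{E:pole},
\[
   \nu(\omega_2)\le\nu(C_2)=\nu(C_1)-a<-a .
\]
Thus $a'=\nu(\omega_1)-\nu(\omega_2)$ satisfies $0<a'<a$. We return to $\omega_t$ and substitute instead
$t=\eps^{a'}$ and $z=\eps\zeta$. The terms $t\omega_1$ and $t^2\omega_2$ both have order $a'-a<0$. With
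$\sigma=\zeta^{-a'}$, the new leading form is
\[
   \zeta^{-a}\,(r\omega+\sigma\alpha+b\,d\sigma),\qquad \alpha\in\Omega_k,\quad b\in k,\quad
   (\alpha,b)\neq(0,0) .
\]
Lemma \ref{L:lines}(2) forces $b=0$, and Lemma \ref{L:lines}(1) then gives $\alpha=r'\omega$ with
$r'\in k^*$. On the other hand $2a'+\nu(C_2)<a'+\nu(C_1)$, so the leading form of the new vertical
part is a monomial times $d\zeta$. Its quotient by $\zeta^{-a}(r+r'\sigma)$ has simple poles where
$\sigma=-r/r'$. This contradicts Proposition \ref{P:exact}.

\smallskip
\emph{Second case: $R$ has a double root which is not a root of $c_1+c_2\tau$.}
Enlarge $k$ so that $R(\zeta^{-a})$ has a root $\zeta_0\in k^*$. Set $v=\zeta-\zeta_0$ and expand
$\Theta$ over $k[[v,\eps]]$. The coefficient of $dv$ is $\eps^e$ times a unit. After division by this
unit,
\begin{equation}\label{E:double}
   \Theta=\eps^e\,dv+\sum_{i\ge0}v^i\beta_i,\qquad
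   \beta_0\equiv\beta_1\equiv0,\quad \beta_2\equiv c\,\omega \pmod \eps,
\end{equation}
with $\beta_i\in\Omega_k[[\eps]]$ and $c\in k^*$. Let $A(v,\eps)$ be the coefficient of $\omega$ in the
basis $\omega,dx,dv$. By the implicit function theorem, $\partial_vA$ has a root in $\eps k[[\eps]]$.
Translating $v$ by this root preserves \eqref{E:double} and makes $\beta_1$ a multiple of $dx$.

Set $s=\min\{e,\ \ord\beta_1,\ \frac12\ord\beta_0\}$, where the orders are taken in $\eps$. Replacing
$\eps$ by its square root, we may assume that $s$ is a positive integer. The substitution
$v=\eps^s/\sigma$ gives an integrable element of $\Omega_{k(\sigma)}[[\eps]]$ of order $2s$. Its
leading form is
\[
   \sigma^{-2}\,(c\,\omega+\sigma\alpha'+\sigma^2\alpha''+b\,d\sigma),\qquad
   \alpha'\in k\,dx,\quad\alpha''\in\Omega_k,\quad b\in\{0,-1\},
\]
where $\alpha',\alpha'',b$ are not all zero. As before, Lemma \ref{L:lines} gives first $b=0$, and then
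$\alpha'=0$ and $\alpha''=c'\omega$ with $c'\in k^*$. The leading form of the vertical part is
$-d\sigma/\sigma^2$. By Proposition \ref{P:exact}, the form $d\sigma/(c+c'\sigma^2)$ is exact. But it
has simple poles. This contradiction ends the proof.
\end{proof}

\subsection{Proof of Theorem \ref{THM:A}}
Item (1) is Lemma \ref{L:projective} together with Lemma \ref{L:abel}. For item (2), let $\F$ be the
pull-back of $\G$. If $\G$ is transversely projective, so is $\F$. Otherwise Theorem \ref{T:converse}
provides a finite extension $k$ of $K$ over which $\G$ is the pull-back of an Abel foliation. A smooth
projective model of a compositum of $k$ and $\C(X)$ over $K$ is the required cover. \qed

\section{Foliations with an invariant triangle}\label{S:examples}

In this section $\G$ is the foliation of Theorem \ref{THM:B}, and $K=\C(x,y)$. It leaves invariant the
triangle $\Delta$ formed by the coordinate axes and the line at infinity. It is given by a very general
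section of $T_{\Pj^2}(-\log\Delta)\otimes\mathcal O(d-1)\simeq\mathcal O(d-1)^{\oplus2}$, so its
canonical bundle is $K_\G=\mathcal O(d-1)$. For the standard facts on foliated surfaces used below,
see \cite{Brunella}.

\subsection{Generic properties}

\begin{lemma}\label{L:generic}
The singularities of $\G$ are non-degenerate, and each side of $\Delta$ contains $d+1$ of them. The
quotients of eigenvalues at two distinct singularities are algebraically independent over $\Q$.
\end{lemma}
\begin{proof}
Stratify $\Pj^2$ by the vertices of $\Delta$, its open sides, and its complement. Being singular at a
given point of a stratum of dimension $i$ imposes $i$ linear conditions on $(P,Q)$. As $d-1\ge3$, the
$1$-jets of $(P,Q)$ at two distinct points can be prescribed arbitrarily. Fix two strata, and consider
the variety of all $(P,Q,o,o')$ where $o\neq o'$ are singular points lying in these strata. When it is
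not empty, it is irreducible and has the same dimension as the space of pairs $(P,Q)$. The eigenvalues
at $o$ and at $o'$ vary freely on it. So degeneracy, or any given algebraic relation between the two
quotients, holds only on a proper subvariety, whose image in the space of pairs is not dense. There are
countably many relations over $\Q$.

The singular points on a side are its two vertices and the $d-1$ zeros of the tangential component of
the logarithmic vector field.
\end{proof}

In particular the quotients of eigenvalues are transcendental. So the singularities are reduced, each
has exactly two separatrices, and every exceptional divisor of a sequence of blow-ups of $\Pj^2$ is
invariant. On an exceptional divisor over a singular point with quotient $\lambda$, the Camacho--Sad
indices lie in $\Q(\lambda)$. Over a regular point they lie in $\Q$.

The next lemma uses an elementary case of the specialization of transverse structures, compare
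\cite{CD}.

\begin{lemma}\label{L:notprojective}
The foliation $\G$ is not transversely projective.
\end{lemma}
\begin{proof}
Here $f=yQ/(xP)$. For each $N$, consider the pairs $(P,Q)$ for which \eqref{E:schwarz} is solved by a
quotient of polynomials of degree at most $N$. They form a constructible set, and it suffices to show
that this set is not dense. Suppose that it is, and take a general line through the pair
\[
   P_0=y(y^2-x^3),\qquad Q_0=x(1-x^2y),
\]
which defines the foliation $\mathcal J$ of Example \ref{Ex:jouanolou}. After a ramified base change,
we obtain $f\in K[[\eps]]$ defining $\mathcal J$ at $\eps=0$, and a solution $h\in K((\eps))$ of
\eqref{E:schwarz}. If $h$ has no pole, its constant term solves \eqref{E:schwarz} for $\mathcal J$.
If it has one, its leading coefficient $h_0$ satisfies $\xi(h_0)+2f_yh_0=0$ at $\eps=0$, which says
that $\sqrt{h_0}\,\omega$ is closed. Either way $\mathcal J$ is transversely projective, a
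contradiction.
\end{proof}

\subsection{Absence of algebraic symmetries}

\begin{prop}\label{P:rigid}
Let $S$ be a smooth projective surface and let $p_1,p_2:S\to\Pj^2$ be surjective morphisms. If
$p_1^*\G=p_2^*\G$, then $p_1=p_2$.
\end{prop}
\begin{proof}
An irreducible curve $E\subset S$ dominates through $p_i$ a curve $E_i$, which lies either in $\Pj^2$
or, if $p_i$ contracts $E$, in the exceptional divisor of a sequence of blow-ups. Let $k_i$ be the
ramification index along $E$. The curve $E$ is invariant by $p_i^*\G$ if and only if $E_i$ is
invariant.

Suppose that $E$ is invariant, and take a rational function $u$ on $S$ with $\ord_Eu\neq0$. The
restriction of $du/u$ to the leaves is regular at the general point of $E$, so
\[
   \theta_E=\frac{1}{\ord_Eu}\,\frac{du}{u}
\]
induces a rational $1$-form on the normalization of $E$. A different choice of $u$ changes it by a
rational multiple of the logarithmic differential of a function on $E$. Its residues are therefore well
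defined in $\C/\Q$. We compute them using a function pulled back by $p_i$. At a point $o$ of the
normalization, let $e_i$ be the local degree of the map to the normalization of $E_i$, and let
$\lambda_i$ be the Camacho--Sad index of the corresponding branch of $E_i$. The residue at $o$ is
\begin{equation}\label{E:residue}
   \frac{e_1}{k_1}\,\lambda_1\equiv\frac{e_2}{k_2}\,\lambda_2\pmod\Q .
\end{equation}

An invariant curve in $\Pj^2$ passes through at least two singular points. Indeed, either it is a side
of $\Delta$, or it meets each of the three sides at singular points. By Lemma \ref{L:generic}, its
indices generate a field of transcendence degree at least two. For an exceptional divisor, the
transcendence degree is at most one. So $p_1$ and $p_2$ contract the same curves.

Let $E$ be invariant and not contracted. If one of the points $p_1(o),p_2(o)$ is singular, then
\eqref{E:residue} and Lemma \ref{L:generic} show that the two points coincide, that the two branches are
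the same separatrix, and that $e_1/k_1=e_2/k_2$. In particular $E_1=E_2$.

Suppose moreover that $E_1$ is a side of $\Delta$. Choose a coordinate $s$ on it for which
$0,1,\infty$ are singular points, and set $s_i=s\circ p_i|_E$ and $c=k_2/k_1$. The divisors of $s_2$
and $s_2-1$ are $c$ times those of $s_1$ and $s_1-1$. Hence
\[
   \frac{ds_2}{s_2}=c\,\frac{ds_1}{s_1},\qquad \frac{ds_2}{s_2-1}=c\,\frac{ds_1}{s_1-1}.
\]
Dividing one equation by the other gives $s_1=s_2$, and then $k_1=k_2$.

It follows that $p_1^*x$ and $p_2^*x$ have the same order along every curve not contracted by $p_1$.
The contracted curves have a negative definite intersection matrix, so they support no non-zero
principal divisor. Thus $p_2^*x/p_1^*x$ is constant. The constant is $1$, because $p_1=p_2$ on any curve
dominating the side $y=0$. In the same way $p_1^*y=p_2^*y$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:B}}
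Suppose that a pull-back of $\G$ belongs to a conic. By Lemma \ref{L:notprojective} and Theorem
\ref{T:converse}, there are an Abel foliation $\A$ on $B\times\Pj^1$ and a field $k$, finite over both
$K$ and $\C(B)(w)$, on which $\G$ and $\A$ induce the same foliation. We may take $k$ Galois over
$\C(B)(w)$. The Galois group preserves this foliation. For each element $g$ of the group, apply
Proposition \ref{P:rigid} to the maps $(x,y)$ and $(gx,gy)$, on a smooth model of $k$ where both are
morphisms. We find that $g$ fixes $x$ and $y$. Therefore $K\subset\C(B)(w)$, that is, $\A=\rho^*\G$ for
a dominant rational map $\rho:B\times\Pj^1\dashrightarrow\Pj^2$.

Let $\ell$ be a general fiber of $B\times\Pj^1\to B$. The map $\rho$ is defined near $\ell$ and is not
constant on $\ell$. At a regular point of $\G$, the bundle $K_\G$ is generated by a holomorphic
$1$-form. At a singular point it is generated by $ds/s$, where $s$ is an equation of a separatrix.
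The divisor of $s\circ\rho$ is invariant by $\A$, so $\rho^*(ds/s)$ is a holomorphic local section of
$K_\A$. Pull-back therefore gives a morphism $\rho^*K_\G\to K_\A$ near $\ell$, which is not zero on
$\ell$. Hence
\[
   K_\A\cdot\ell\ \ge\ \deg\big(\rho^*K_\G|_\ell\big)\ \ge\ d-1 .
\]

On the other hand, write $\gamma_i=g_i\,du$ in a local coordinate $u$ on $B$. The vector field
$w\,\partial_u-(g_0+g_1w+g_2w^2)\,\partial_w$ is tangent to $\A$, and near $\ell$ its only pole is a
simple pole along $w=\infty$. So $K_\A\cdot\ell\le1$, which contradicts $d\ge5$. \qed

\end{document}
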